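# Sharp thresholds for envy-free and Pareto-optimal allocations under asymmetric random valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Gölz proved that $n$ agents with independent, non-identically distributed additive utilities admit an envy-free and fractionally Pareto-optimal allocation with high probability when there are $m=\Omega(n\log n)$ items. They left a $\log\log n$ gap, which was open even for identical distributions. We close this gap and determine the leading constant. A polynomial-time algorithm succeeds once $m\ge(1+\varepsilon)n\log n/\log\log n$, and the constant $1$ is optimal for every nonzero residue of $m$ modulo $n$. If $n\mid m$, then $m\ge 3n$ suffices, and $m\ge2n$ suffices for ordinary Pareto-optimality. Finally, if $m$ is $n^{\sigma+o(1)}$ short of the next multiple of $n$, where $0<\sigma\le 1$, then envy-freeness with ordinary Pareto-optimality has the same sharp threshold as envy-freeness alone, namely $\sigma n\log n/\log\log n$.

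## 1. Introduction

### Model

An allocation $A=(A_i)_{i\in N}$ partitions a set $M$ of $m$ items among a set $N$ of $n$ agents with additive utilities $u_i$. It is:

- *envy-free* (EF) if $u_i(A_i)\ge u_i(A_j)$ for all $i,j$;
- *Pareto-optimal* (PO) if no allocation is weakly better for every agent and strictly better for some agent;
- *fractionally Pareto-optimal* (fPO) if not even a fractional allocation improves on it in this way.

The values $u_i(g)\sim\mathcal D_i$ are independent. We assume that each $\mathcal D_i$ is a nonatomic distribution on some $[0,b_i]$ and that, for fixed constants $\lambda,q>0$,

$$\lambda t\le \Pr[u_i(g)\ge(1-t)b_i]\le qt\qquad(0\le t\le1).\tag{T}$$

This includes the model of Bai and Gölz [1], where $\mathcal D_i$ has support $[a_i,b_i]\subseteq[0,1]$ and density between $p$ and $q$ on it. Indeed, there $1/q\le b_i\le 1$, so (T) holds with $\lambda=p/q$.

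"With high probability" (whp) means with probability tending to $1$ as $n\to\infty$. Both $m$ and the distributions may depend on $n$. Logarithms are natural. Throughout,

$$\ell=\log n,\qquad \Lambda=\frac{\log n}{\log\log n},\qquad k=\lceil m/n\rceil,\qquad s=kn-m\in\{0,\dots,n-1\}.$$

Note that $\ell^\Lambda=n$.

### Previous results

For identical distributions, Dickerson et al. [2] showed that EF and PO allocations exist whp when $m=\Omega(n\log n)$. Bai and Gölz [1] proved the same bound for EF and fPO in the asymmetric model. Their polynomial-time algorithm uses oracle access to the distributions. To our knowledge, $\Omega(n\log n)$ has remained the best bound in both models; see the recent summary in [7].

More is known for EF alone. For identical distributions, Manurangsi and Suksompong [8] proved existence whp when $n\mid m$ and $m\ge2n$. They proved non-existence whp when $m\le cn\Lambda$ for a small constant $c$ and $m\bmod n\in[n^\varepsilon,n-n^\varepsilon]$. They later showed that round robin is EF whp when $m\ge Cn\Lambda$ for a large constant $C$ [9]. Bai and Gölz extended this last result to the asymmetric model, but showed that round robin can fail PO with constant probability.

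### New results

Fix $\varepsilon\in(0,1)$ and assume (T).

**Theorem 1 (EF and fPO).** There is a polynomial-time algorithm, using only the realized utilities, that whp outputs an EF and fPO allocation in each of the following cases:

- **(a)** $m\ge(1+\varepsilon)n\Lambda$;
- **(b)** $n\mid m$ and $m\ge3n$.

Conversely:

- **(c)** If $n\nmid m$ and $m\le(1-\varepsilon)n\Lambda$, then whp no allocation is both EF and fPO.

**Theorem 2 (EF and PO).**

- **(a)** If $s=0$ and $m\ge2n$, then whp an EF and PO allocation exists.
- **(b)** If $s\ge1$ and $k\ge(\log s+\varepsilon\log n)/\log\log n$, then whp an EF and PO allocation exists.
- **(c)** If $s\ge1$ and $k\le(\log s-\varepsilon\log n)/\log\log n$, then whp no EF allocation exists.

Theorem 1(a) strengthens the main theorem of [1] and closes its gap. Theorem 2(a) is optimal: for $m=n$, EF requires all agents to have distinct favorite items, which has probability $n!/n^n$. As far as we know, the leading constants are new even for EF alone with uniform utilities.

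The theorems also separate PO from fPO. For example, if $s=\lfloor\sqrt n\rfloor$ and $k\sim\frac34\Lambda$, then whp some EF allocation is PO but none is fPO.

We leave two finer questions open: fPO at $m=2n$, and the exact order of the PO threshold when $1\le s=n^{o(1)}$, which Theorem 2 shows to be $o(n\Lambda)$.

### Approach and credit

Bai and Gölz choose multipliers that equalize *expected* bundle sizes. We prescribe the *actual* sizes and maximize the product of the values of all items to their owners. Linear programming duality then supplies the multipliers. To reach the constant $1$, we remove the remaining envy by raising the multipliers of a sparse set of agents.

Controlling an optimal assignment through expansion and short alternating paths is an idea from the random assignment problem [11, 3]. Wu [12] uses a related dual bound for subsidies. The sparse graph of highly valued items, the role of its 4-cycles at $m=2n$, and the first-moment approach to Theorem 2(c) follow [8].

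## 2. Preliminaries

EF, PO, fPO and the algorithm of Theorem 1 are unaffected by rescaling an agent's utilities, so we assume $b_i=1$. We always take $n$ sufficiently large. Define the *deficit* and the *cost*

$$d_{ig}=1-u_i(g),\qquad c_{ig}=-\log u_i(g),$$

and write $d_i(B)=\sum_{g\in B}d_{ig}=|B|-u_i(B)$. We have $0\le d_{ig}\le c_{ig}$, and $c_{ig}\le2d_{ig}$ when $d_{ig}\le1/2$.

Almost surely, all utilities are positive and distinct, and different allocations have different total costs $\sum_i\sum_{g\in A_i}c_{ig}$. We assume this throughout.

By (T), each deficit stochastically dominates the uniform distribution on $[0,1/q]$. The volume of a simplex therefore gives, for a fixed set $B$ of $r$ items,

$$\Pr[d_i(B)\le t]\le\frac{(qt)^r}{r!}\le\Big(\frac{eqt}{r}\Big)^r.\tag{1}$$

This remains true if each deficit is conditioned to exceed a fixed number.

Say that $y\in\mathbb R^N$ *supports* $A$ if every item $g$ belongs to an agent minimizing $c_{ig}-y_i$, or equivalently maximizing $e^{y_i}u_i(g)$. We use the standard fact that an allocation is fPO if and only if some $y$ supports it ([10]; see [1, §2]).

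**Lemma 3.** For every vector $\kappa$ of positive integers with sum $m$, exactly one fPO allocation $A(\kappa)$ has bundle sizes $\kappa$. It is the allocation of minimum total cost with these sizes. It can be computed, together with a supporting vector, in polynomial time.

*Proof.* Minimize $\sum c_{ig}x_{ig}$ subject to $x\ge0$, $\sum_i x_{ig}=1$ and $\sum_gx_{ig}=\kappa_i$. This transportation problem has an integral optimum. An optimal dual solution satisfies $y_i+\pi_g\le c_{ig}$, with equality when $i$ receives $g$. Hence $y$ supports the optimum.

Conversely, an allocation supported by $y$ minimizes the total cost minus $\sum_iy_i|A_i|$. It therefore has minimum cost among allocations with its sizes, and that minimizer is unique.

The Hungarian method [6] finds the allocation and $y$. It only adds, subtracts and compares costs, so it can be run multiplicatively on the utilities. ∎

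**Lemma 4.** Fix $\kappa$ and $i\ne j$, and let $A=A(\kappa)$. Then $\Pr[d_i(A_j)\le t]\le(eqt/\kappa_j)^{\kappa_j}$.

*Proof.* Fix a set $B$ of $\kappa_j$ items and condition on all deficits except $(d_{ig})_{g\in B}$. The event $A_j=B$ is increasing in these variables, because raising the costs of unused pairs preserves the optimum. The event $d_i(B)\le t$ is decreasing in them.

Under a product measure, an increasing event and a decreasing event are nonpositively correlated (Harris [4]). Averaging over the conditioning gives

$$\Pr[A_j=B,\ d_i(B)\le t]\le\Pr[A_j=B]\,\Pr[d_i(B)\le t].$$

Apply (1) and sum over $B$. ∎

## 3. Roughly balanced fPO allocations have tiny deficits

In this section $m\ge n$. Put

$$\delta=\ell^5/n,\qquad\tau=\ell^7/n,\qquad\zeta=\ell^8/n.$$

Let $H\subseteq G$ be the bipartite graphs on $N\cup M$ whose edges are the pairs with $d_{ig}\le\delta$ and $d_{ig}\le\zeta$, respectively. The *density* of a set of agents is its size divided by $n$. The density of a set of items is its size divided by $m$. Call bundle sizes *admissible* if they all lie in $[m/(n\ell),\ \ell m/n]$.

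**Lemma 5.** Whp $H$ has the following properties.

- **(E1)** Every subset of either side with density $x\in[n^{-2},\ell^{-2}]$ has a neighborhood of density at least $4\ell x$.
- **(E2)** Any two sets on opposite sides, each of density at least $\ell^{-2}$, are joined by an edge.

*Proof.* Edges appear independently, each with probability at least $\lambda\delta$. For $z\in[n^{-2},1]$, each side has at most $(e/z)^{zm}\le e^{3\ell zm}$ subsets of density at most $z$.

If $S$ violates (E1), its neighbors lie in a set of density at most $4\ell x\le1/2$. This forces at least $xnm/2$ non-edges. For a given side and a given size $|S|\le xm$, the probability of a violation is thus at most

$$\exp\big(15\ell^2xm-\lambda\ell^5xm/2\big)\le e^{-\ell^4|S|}.$$

These bounds sum to $o(1)$. Property (E2) fails with probability at most $4^me^{-\lambda\ell m}=o(1)$. ∎

The next lemma is deterministic. We state it for sub-instances because Section 6 needs this. Densities and admissibility always refer to the original $n$ and $m$.

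**Lemma 6.** Let $N'\subseteq N$ and $M'\subseteq M$. Suppose that the induced subgraph $H'$ of $H$ satisfies (E2), and satisfies (E1) with $3\ell$ in place of $4\ell$. In every fPO allocation of $M'$ to $N'$ with admissible sizes, every item that is not isolated in $H'$ has deficit at most $\tau$ for its owner.

*Proof.* Let $y$ support the allocation $A$. If $ig$ is an edge of $H'$ and $g\in A_j$, then

$$0\le c_{jg}\le2\delta+y_j-y_i.\tag{2}$$

Define

$$P_t=\{i:y_i\ge y_{\max}-2t\delta\},\qquad U_t=\{i:y_i\le y_{\min}+2t\delta\},$$

and let $J_t$ be the set of items owned by $U_t$.

By (2), every neighbor of $P_t$ is owned by an agent in $P_{t+1}$. If $P_t$ has density $x\le\ell^{-2}$, it has at least $3\ell xm$ neighbors. Each agent owns at most $\ell m/n$ items, so $P_{t+1}$ has density at least $3x$.

Also by (2), every neighbor of $J_t$ lies in $U_{t+1}$. If $J_t$ has density $x\le\ell^{-2}$, then $|U_{t+1}|\ge3\ell xn$. Each agent owns at least $m/(n\ell)$ items, so $J_{t+1}$ has density at least $3x$.

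Both $P_0$ and $J_0$ have density at least $1/(n\ell)$. For $t=\lceil\ell\rceil$ we have $3^t>n\ell$, so both $P_t$ and $J_t$ have density greater than $\ell^{-2}$. By (E2) they are joined by an edge, and (2) gives

$$y_{\max}-y_{\min}\le(4t+2)\delta.$$

For any non-isolated item $g\in A_j$, (2) now yields $d_{jg}\le c_{jg}\le(4t+4)\delta\le\tau$. ∎

For $k\ge2$, let $A^0=A(\kappa)$, where $\kappa_i=k-1$ for the first $s$ agents and $\kappa_i=k$ for the others. These sizes are admissible. The expected number of isolated items in $H$ is at most $me^{-\lambda\ell^5}$, so whp there are at most $m/n^2\le k\tau$ of them. Lemmas 5 and 6 give, whp,

$$d_i(A^0_i)\le2k\tau\quad\text{for all }i.\tag{3}$$

### Conditioning on $G$

Suppose that $n\le m\le n\ell$. Let $\mathcal F$ be the information consisting of $G$ and the deficits on its edges. Call $\mathcal F$ *typical* if:

- $H$ satisfies (E1) and (E2);
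- $G$ has maximum degree at most $\ell^{10}$;
- no subgraph of $G$ on at most $12$ vertices has more edges than vertices.

Whp $\mathcal F$ is typical. The degree bound follows from Chernoff's inequality, since expected degrees are at most $q\ell^9$. The probability of a forbidden subgraph on $v\le12$ vertices is $O((n+m)^v(q\zeta)^{v+1})=o(1)$.

Given a typical $\mathcal F$, we have three facts.

- **(F1)** Any two agents have at most two common neighbors in $G$, since $K_{2,3}$ is forbidden.
- **(F2)** For every admissible $\kappa$, every item has deficit at most $\tau$ for its owner in $A(\kappa)$. This follows from Lemma 6, since (E1) now excludes isolated items. Thus $A(\kappa)$ is the cheapest allocation with sizes $\kappa$ inside $G$, and is determined by $\mathcal F$.
- **(F3)** The deficits of the non-edges of $G$ are independent. Each has its original law conditioned on exceeding $\zeta$.

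## 4. The algorithm: proof of Theorem 1(a) and (b)

We use the following form of the Hungarian augmentation step.

**Lemma 7.** Let $y$ support an allocation with nonempty bundles, and let $i\in X\subsetneq N$. In polynomial time one can find an fPO allocation, with a supporting vector, in which:

- $i$ has one more item, and the other agents in $X$ keep their bundle sizes;
- one agent outside $X$ loses one item, and nothing else changes outside $X$.

*Proof.* For $a\in X$, $b\ne a$ and $g\in A_b$, draw an arc $a\to b$, labeled $g$, of length

$$(c_{ag}-y_a)-(c_{bg}-y_b)\ge0.$$

Let $\operatorname{dist}$ denote distance from $i$, and let $\Delta=\min_{b\notin X}\operatorname{dist}(b)$. Raise each $y_a$ by $\max\{\Delta-\operatorname{dist}(a),0\}$.

Arc lengths remain nonnegative by the triangle inequality, and no agent outside $X$ is raised. So the new vector still supports the allocation. A shortest simple path from $i$ to $N\setminus X$ now consists of arcs of length zero. For each arc $a\to b$ on it, move the labeling item from $b$ to $a$. The new vector supports the result. ∎

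**Algorithm.** Let $L=\log\log n$.

1. Compute $A^0$ and a supporting vector.
2. Let $X$ be the set of agents $i$ for which some $j\ne i$ satisfies
$$u_i(A_j^0)>u_i(A_i^0)-L\max_g u_i(g).$$
3. For each $i\in X$ with $|A^0_i|=k-1$, apply Lemma 7 once to the current allocation, keeping $X$ fixed. Stop if the lemma's hypotheses fail. Output the current allocation.

The algorithm runs in polynomial time and its output is fPO. It remains to prove EF.

### The case $n\mid m$ and $k\ge3$

Step 3 does nothing. Given (3), agent $i$ can envy $j$ only if $d_i(A_j^0)<2k\tau$. By Lemma 4, the probability that this inequality holds for some pair is at most

$$n^2(2eq\tau)^k\le n^2(2eq\tau)^3=o(1).$$

This proves (b).

### The case $k>4\Lambda$

Given (3), $i\in X$ implies $d_i(A_j^0)\le L+1+2k\tau$ for some $j\ne i$. By Lemma 4, this has probability at most $(\ell^{-1+o(1)})^{3\Lambda}=n^{-3+o(1)}$ for each pair. So whp $X$ is empty, and the output $A^0$ is EF.

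### The case $(1+\varepsilon)\Lambda\le k\le4\Lambda$

Condition on a typical $\mathcal F$. This fixes $A^0$.

**The set $X$ is sparse.** By (F2), $X$ is contained in

$$X^*=\{i:\ d_i(A_j^0)\le L+2\text{ for some }j\ne i\}.$$

The event $i\in X^*$ depends only on agent $i$'s deficits, so these events are independent. By (F1) and (F2), at least $k-3$ items of $A_j^0$ are not adjacent to $i$ in $G$. By (F3) and (1),

$$\Pr[i\in X^*\mid\mathcal F]\le n\Big(\frac{eq(L+2)}{k-3}\Big)^{k-3}=n\,\ell^{-(1-o(1))k}\le n^{-\varepsilon/2}.$$

In particular, whp $X\ne N$.

Let $D=\lceil4/\varepsilon\rceil$. Each bundle $A_j^0$ has at most $\ell^{11}$ neighbors in $G$. The probability that some bundle has $D$ or more neighbors in $X^*$ is at most $n(\ell^{11}n^{-\varepsilon/2})^D=o(1)$. Together with (F1), this shows that whp

$$\text{for each }j,\text{ at most }2D\text{ items of }A_j^0\text{ have a }G\text{-neighbor in }X\setminus\{j\}.\tag{4}$$

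Assume (4) and $X\ne N$.

**Every bundle changes little.** Throughout Step 3, all sizes are at most $k$ and agents outside $X$ only lose items. We claim that the current allocation $A$ always satisfies

$$|A_j^0\setminus A_j|\le2D\quad\text{for all }j.\tag{5}$$

Suppose (5) holds before an augmentation. Then all bundles are nonempty, so Lemma 7 applies. Afterwards all sizes lie in $[k-2-2D,\,k]$ and are admissible. By (F2), the new allocation uses only edges of $G$. Every item of $A_j^0\setminus A_j$ is therefore held by a $G$-neighbor in $X\setminus\{j\}$, and (4) gives (5) again.

So Step 3 runs to completion. In the output $A$, every agent in $X$ has $k$ items. By (5) and $|A_j|\le k$, we also have $|A_j\setminus A_j^0|\le2D+1$ for all $j$.

**There is no envy.** If $i\notin X$ and $j\ne i$, then

$$u_i(A_i)-u_i(A_j)\ge(L-4D-1)\max_gu_i(g)\ge0.$$

If $i\in X$, then $u_i(A_i)\ge k-k\tau>k-\zeta$ by (F2). Every other bundle $A_j$ has at least three items, all adjacent to $j$ in $G$. By (F1), one of them is not adjacent to $i$. Hence $u_i(A_j)<k-\zeta$.

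This proves (a). ∎

## 5. Lower bounds

### Proof of Theorem 1(c)

All bundles of an EF allocation are nonempty, so we may assume $m>n$.

**Whp every EF allocation has admissible sizes.** The lower size bound holds because $m/(n\ell)\le1$. For the upper bound, let $K=\lfloor\ell m/n\rfloor$, so that $K/k\to\infty$.

Each utility is at least $1/2$ with probability at least $\lambda/2$. So each agent values a fixed $K$-set above $2k$ with probability at least $3/4$. By Hoeffding's inequality [5], with probability at least $1-m^Ke^{-n/8}=1-o(1)$, every $K$-set is valued above $2k$ by more than $n/2$ agents.

In any allocation, at least $n/2$ agents have at most $2k$ items. Hence any bundle with at least $K$ items is envied.

**A union bound over size vectors.** By Lemma 3, it remains to show that whp no $A(\kappa)$ with admissible $\kappa$ is EF. Condition on a typical $\mathcal F$, which fixes all these allocations.

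Fix such a $\kappa$. Since $m\le kn$, at least $n/(k+1)$ agents have at most $k$ items. So some size $r\in\{1,\dots,k\}$ is shared by at least $n/(k+1)^2$ agents. Let $t$ be the number of agents whose size is not $r$. Since $n\nmid m$, we have $t\ge1$.

Pair each of these $t$ agents with each agent of size $r$, and order each pair by size. This gives at least $tn/(k+1)^2$ ordered pairs $(i,j)$ with $\kappa_i<\kappa_j$ and $\kappa_i\le k$.

For each such pair, fix $\kappa_i+1$ items in $j$'s bundle. If all of them have deficit at most $1/(k+2)$ for $i$, then $i$ values them above $\kappa_i$ in total and envies $j$. An edge of $G$ meets this deficit bound automatically. A non-edge meets it with conditional probability at least

$$\frac{\lambda}{k+2}-q\zeta\ge\frac1\ell.$$

So the pair's event has probability at least $\ell^{-(k+1)}\ge n^{-1+\varepsilon}\ell^{-2}$. Different ordered pairs involve disjoint sets of deficits. By (F3),

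$$\Pr[A(\kappa)\text{ is EF}\mid\mathcal F]\le\exp(-tn^\varepsilon/\ell^4).$$

At most $(nm)^t$ size vectors have given parameters $r$ and $t$. The total probability is therefore at most

$$k\sum_{t\ge1}\big(nm\,e^{-n^\varepsilon/\ell^4}\big)^t=o(1).\qquad∎$$

### Proof of Theorem 2(c)

The hypothesis says $\ell^k\le sn^{-\varepsilon}$, so $k\le\Lambda$. In any allocation, let $P$ be the set of agents with at least $k$ items. Since $m>(k-1)n$, the set $P$ is nonempty. Since $\sum_i(k-|A_i|)=s$, we have $|N\setminus P|\ge s/k$.

If the allocation is EF, there are disjoint $k$-sets $(B_j)_{j\in P}$ such that

$$u_i(B_j)\le k-1\quad\text{for all }i\notin P,\ j\in P.\tag{6}$$

Fix $P$ and these sets. The events in (6) are independent. Each fails if all $k$ deficits are at most $1/(k+1)$, which has probability at least $(\lambda/(k+1))^k\ge\ell^{-k}\ge n^\varepsilon/s$. Thus (6) has probability at most $\exp(-|P|n^\varepsilon/k)$. Summing over all choices gives at most

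$$\sum_{b\ge1}\big(nm^ke^{-n^\varepsilon/k}\big)^b=o(1).\qquad∎$$

## 6. Two items per agent: proof of Theorem 2(a)

The remaining two proofs use the following observation.

**Lemma 8.** If $d_i(A_i)<1$ for all $i$, then every allocation that is weakly better than $A$ for all agents has the same bundle sizes as $A$.

*Proof.* Since $u_i(A_i)>|A_i|-1$, agent $i$ needs at least $|A_i|$ items. These numbers sum to $m$. ∎

By Theorem 1(b), we may assume $m=2n$. Let $\mathcal F$ be typical. Distinct 4-cycles of $G$ are at distance at least $5$, since otherwise they would create a forbidden subgraph. By (E1), each agent's four favorite items are her neighbors in $H$.

**Agents on 4-cycles.** Consider a 4-cycle with agents $i,j$ and items $g,h$. By (F1), $g$ and $h$ are the only common neighbors of $i$ and $j$. Let $T_i$ and $T_j$ be the sets of their two favorite items. Assign bundles as follows.

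1. If $T_i\cap T_j=\emptyset$, give $T_i$ to $i$ and $T_j$ to $j$.
2. If $|T_i\cap T_j|=1$, choose the names so that $T_i\cap T_j=\{g\}$ and $T_i\ne\{g,h\}$. Give $T_i$ to $i$, and give $j$ her two favorite items outside $T_i$.
3. If $T_i=T_j=\{g,h\}$, let $g$ be $i$'s favorite. Let $z_i,z_j$ be the agents' third favorites, which are distinct by (F1). Give $\{g,z_i\}$ to $i$ and $\{h,z_j\}$ to $j$.

In each case, no other pair of disjoint 2-sets is weakly better for both agents. This is immediate in cases 1 and 2. In case 3, agent $i$ must keep $g$. This forces $j$ to keep $\{h,z_j\}$, and then $i$ must keep $z_i$.

Call these agents and their assigned items *pinned*. They lie within distance $1$ of their cycle. So assignments for different cycles do not conflict, and each vertex has at most four pinned neighbors.

**The other agents.** Delete the pinned vertices. A set of density $x$ loses neighbors of density at most $8x\le\ell x$. So the remaining part of $H$ satisfies the hypotheses of Lemma 6 and has no isolated item. Give the remaining agents two items each, using the fPO allocation of the remaining instance. Now $d_i(A_i)\le2\tau<\zeta$ for every agent.

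**PO.** By Lemma 8, a Pareto improvement gives everyone two items. It therefore preserves all pinned bundles. It would then be a Pareto improvement in the remaining instance, which is impossible.

**EF.** If $i$ envies $j$, then $d_i(A_j)<2\tau$. So both items of $A_j$ are common $G$-neighbors of $i$ and $j$, and they are the items of a 4-cycle through these agents. In cases 2 and 3, neither agent receives both items of the cycle. In case 1, both agents have their favorite pairs and envy nobody. This is a contradiction. ∎

## 7. Dependence on the residue: proof of Theorem 2(b)

If $k\ge(1+\varepsilon/2)\Lambda$, apply Theorem 1(a) with $\varepsilon/3$. We may therefore assume

$$\varepsilon\Lambda\le k\le2\Lambda,\qquad s\le n^{1-\varepsilon/2},\qquad s\,\ell^{-k}\le n^{-\varepsilon}.$$

The first $s$ agents are *short* and will receive $k-1$ items. The others are *long* and will receive $k$. We run a serial dictatorship in which a long agent must wait whenever a short agent might envy her pick. Set

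$$T=\lceil5/\varepsilon\rceil,\qquad\gamma=1/T,\qquad h=\lceil k/\log k\rceil,\qquad\theta=(\log k)^2/k.$$

### 7.1 Good bundles

For a short agent $i$, let $Q_i$ be her $\lfloor\theta m\rfloor$ favorite items. A $k$-set $B$ is *good* if $|B\setminus Q_i|\ge h$ for every short $i$, and *bad* otherwise.

By (T) and Chernoff's inequality, whp $d_{ig}>\theta/(2q)$ for all short $i$ and all $g\notin Q_i$. Since $h\theta\to\infty$, whp

$$u_i(B)<k-2\quad\text{for all short }i\text{ and all good }B.\tag{7}$$

A set $R$ of items is *regular* if $|R\cap Q_i|\le2\theta|R|$ for every short $i$.

Let $R$ be regular with $|R|\ge2k$, and fix $Z\subseteq R$ with $|Z|\le h$. Extend $Z$ uniformly at random to a $k$-subset $B$ of $R$. If $B$ is bad, then for some short $i$ at least $k-2h$ of the random items lie in $Q_i$. Each $Q_i$ makes up at most a $4\theta$ fraction of $R\setminus Z$. Since $\theta=\ell^{-1+o(1)}$ and $h=o(k)$,

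$$\Pr[B\text{ is bad}]\le s\,2^k(4\theta)^{k-2h}=s\,\ell^{-k}n^{o(1)}\le n^{-4\gamma}.\tag{8}$$

### 7.2 The procedure

Let $n_0=n-s$, let $n_t=\lceil n^{1-t\gamma}\rceil$ for $1\le t\le T-1$, and let $w_t=n^{1-(t+2)\gamma}$. Write $R$ for the set of currently unallocated items. Agents are processed in index order.

- **Phase 0.** Each short agent in turn takes her $k-1$ favorite items from $R$.
- **Phase $t=1,\dots,T-1$.** First call $n_{t-1}-n_t$ long agents who have never been called. Then call, once each, the agents who were waiting at the start of the phase. A called agent proposes her $k$ favorite items in $R$. If this set is good, she takes it. Otherwise she is *rejected* and waits.
- **Final step.** Give the remaining items to the $n_{T-1}=\lceil n^\gamma\rceil$ uncalled agents, the *reserve*. Use the fPO allocation of this sub-instance with $k$ items each.

The procedure aborts if, at any time from the end of phase 0 to the start of the final step, $R$ is not regular. It also aborts if more than $2w_{t-1}$ agents are waiting during phase $t$.

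We show that whp it does not abort and nobody is waiting at the final step. After phase 0, $|R|$ is always $k$ times the number of long agents without a bundle, so the final step is then well defined.

### 7.3 Few agents wait

For a long agent $j$ outside the reserve, define the *forced run* by rejecting all of $j$'s proposals, with the same abort rules. This run does not depend on $u_j$. It agrees with the real run until $j$ takes a bundle.

Condition on all other agents' utilities. Suppose the forced run calls $j$ at least $a$ times, where $a\le T$, and offers her the sets $R^1\supseteq\dots\supseteq R^a$. These sets are fixed and regular.

At a call in phase $t$ we have $|R|\ge kn_t$. At a repeated call in phase $t+1$ we have $|R|\le k(n_{t+1}+2w_t)\le2kn_{t+1}$. Hence $|R^{b+1}|\le4n^{-\gamma}|R^b|$.

Let $B^b$ be the set of $j$'s $k$ favorites in $R^b$. Her ranking is uniformly random, so

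$$\Pr\big[|B^b\cap R^{b+1}|>h\big]\le2^k(4n^{-\gamma})^h=n^{-\omega(1)}.$$

Given $B^1,\dots,B^b$, her ranking of $R^b\setminus B^b$ is still uniform. So $B^{b+1}$ is a uniformly random extension of $B^b\cap R^{b+1}$ to a $k$-subset of $R^{b+1}$. Applying (8) successively gives

$$\Pr[j\text{ is rejected at least }a\text{ times in the real run}]\le n^{-4\gamma a}+n^{-\omega(1)}.$$

Let $W_t$ count the agents who are first called in some phase $t'\le t$ and are rejected at least $t-t'+1$ times. Put $W_0=0$. If phase $t$ is completed, $W_t$ is the number of agents waiting at its end. We have

$$\mathbb E W_t\le\sum_{t'=1}^t n_{t'-1}\,n^{-4\gamma(t-t'+1)}+n^{-\omega(1)}=O(n^{-\gamma}w_t).$$

Since $T$ is constant, Markov's inequality shows that whp

$$W_t\le w_t\quad\text{for all }t\le T-1.\tag{9}$$

On this event, at most $W_{t-1}+W_t\le2w_{t-1}$ agents wait at any time in phase $t$. So the second abort rule is never triggered. Moreover, $W_{T-1}=0$, because $w_{T-1}=n^{-\gamma}<1$.

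### 7.4 The remaining set stays regular

After phase 0 we have $|R|=(1-o(1))m$. So each $Q_i$ makes up at most a $(1+o(1))\theta$ fraction of $R$.

Condition on the history up to the start of phase $t$, including the short agents' utilities. Consider a *shadow run* in which all new agents of this phase take their proposals without rejection. Their rankings are independent of the history. So each remaining set in the shadow run is a uniformly random subset of the phase's initial set, of a fixed size at least $kn_t\ge n^\gamma$.

Apply Hoeffding's inequality for sampling without replacement [5]. Except with probability at most $n^2\exp(-2n^{\gamma/3})$, the fraction of each $Q_i$ in each shadow set exceeds its value at the start of the phase by at most $n^{-\gamma/3}$.

While new agents are being called, the real remaining set contains the shadow remaining set. This follows by induction: if $R\supseteq R'$, then any item of $R'$ that is among an agent's $k$ favorites in $R$ is also among her $k$ favorites in $R'$. The two sets differ in size by $k$ times the number of rejections so far in this phase, which is at most $kW_t$. The repeated calls then remove at most $kW_{t-1}$ further items.

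On (9), these differences change each fraction by $O(w_{t-1}/n_t)=O(n^{-\gamma})$. Over the constant number of phases, each fraction therefore stays at most

$$(1+o(1))\theta+O(n^{-\gamma/3})\le2\theta.$$

Thus whp the procedure reaches the final step with $R$ regular and nobody waiting.

### 7.5 The outcome is EF and PO

Let $\eta=n^{-\gamma/2}$.

**The reserve.** The reserve agents' utilities are independent of the phases. Apply the proof of Theorem 1(b) and (3) to their sub-instance. Whp they do not envy one another, and each has deficit at most $k\eta$ for her own bundle.

By symmetry among items, each reserve bundle is a uniformly random $k$-subset of the regular set $R$. By (8), all reserve bundles are good except with probability at most $\lceil n^\gamma\rceil n^{-4\gamma}=o(1)$. Hence whp every long agent's bundle is good.

**Two estimates.** For each agent $i$, everything that happens before she receives her bundle is part of a run that does not depend on $u_i$. For a short agent, this run consists of the earlier picks in phase 0. For a called long agent, it is her forced run. For a reserve agent, it consists of all the phases. This independence has two consequences.

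First, an agent outside the reserve is offered at most $T$ sets in this run, each of size at least $n^\gamma$. By (T) and Chernoff's inequality, each contains at least $k$ items of deficit at most $\eta$, except with probability $n^{-\omega(1)}$. Together with the bound for the reserve, this gives, whp,

$$d_i(A_i)\le k\eta<1\quad\text{for all }i.\tag{10}$$

Second, by (1), each bundle $B$ handed out in this run satisfies $d_i(B)\le k\eta$ with probability at most $(2eq\eta)^{k-1}=n^{-\omega(1)}$. So whp

$$d_i(B)>k\eta\quad\text{for all }i\text{ and all bundles }B\text{ allocated before }A_i.\tag{11}$$

**EF.** A bundle allocated before $A_i$ is no larger than $A_i$. By (10) and (11), agent $i$ does not envy it. An agent outside the reserve does not envy a later bundle of her own size, because its items were available when she picked. A short agent does not envy a long agent, by (7) and (10). Reserve agents do not envy one another. This covers all pairs.

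**PO.** By (10) and Lemma 8, a Pareto improvement preserves all bundle sizes. Consider the agents outside the reserve in the order in which they took their bundles. Each took her unique best bundle of the required size from the remaining items. By induction, each must keep that bundle. The improvement would therefore be a Pareto improvement within the reserve's sub-instance, whose allocation is fPO. This is impossible. ∎
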